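\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\LB}{\overline{\Delta}}
\newcommand{\tn}{\widetilde n}
\newcommand{\cN}{\mathcal N}
\newcommand{\eE}{\mathscr E}
\newcommand{\EE}{\mathfrak E}
\newcommand{\cP}{\mathscr P}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cR}{\mathscr R}
\newcommand{\ls}{\lesssim}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}
\title[A short proof of the $H^3$ a priori estimates]{A short proof of the $H^3$ a priori estimates for free-boundary ideal magnetohydrodynamics with surface tension}
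\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $H^3$ a priori estimates of Luo and Yang for the three-dimensional incompressible free-boundary ideal MHD equations with surface tension in general bounded domains. In Els\"asser variables, one derivative of the mean curvature and the normal derivative of the pressure solve a system of two boundary equations in which the Lorentz force does not appear. The estimates follow because a single functional, the logarithm of an energy plus a bounded correction, grows at most linearly in time. The proof rests on textbook Sobolev and elliptic theory. It also shows that the bound on $\|\nabla^2h\|_{L^2}$, where $h$ is the magnetic field, can be dropped from the hypotheses and from the resulting blow-up criterion.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A perfectly conducting inviscid liquid drop with unit surface tension moves according to the incompressible free-boundary ideal magnetohydrodynamic (MHD) equations
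\begin{equation}\label{MHD}
\begin{cases}
D_tu+\nabla p=h\cdot\nabla h,\quad D_th=h\cdot\nabla u,&\text{in }\Omega_t,\\
\nabla\cdot u=0,\quad\nabla\cdot h=0,&\text{in }\Omega_t,\\
u_n=\mathscr U,\quad h\cdot n=0,\quad p=\kappa,&\text{on }\Sigma_t=\partial\Omega_t,\\
u(\cdot,0)=u_0,\quad h(\cdot,0)=h_0,&\text{in }\Omega_0.
\end{cases}
\end{equation}
Here $u$ is the velocity, $h$ the magnetic field, $p$ the total pressure, and $D_t=\partial_t+u\cdot\nabla$. The fluid fills a bounded domain $\Omega_t\subset\mathbb R^3$. Its boundary has outer unit normal $n$, mean curvature $\kappa$ and normal velocity $\mathscr U$, and $u_n=u\cdot n$.

There are two obstacles to an estimate that is linear in the initial energy. The Lorentz force enters every material derivative of the pressure. Moreover, the growth rate of the energy involves more derivatives of the curvature than the hypotheses control. We remove the first obstacle by a choice of variables, and the second by one correction term.

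\subsection{Historical works}

\subsubsection{A priori estimates and well-posedness}
Without surface tension, a priori estimates go back to Hao and Luo \cite{HL}, and low-regularity well-posedness is proved in \cite{IPTT,HY26}. With surface tension, graph domains are treated in \cite{LZ,GLZ}, and interfaces that need not be graphs by Liu and Xin \cite{LX}. For general bounded domains, Hao and Yang \cite{HY25} obtained estimates in $H^6$. Luo and Yang \cite[Theorem 1.1]{LY} then reached $H^3$, the level of the theory of Shatah and Zeng \cite{SZ08,SZ11} for the Euler equations. Their theorem is the subject of this paper.

\subsubsection{Blow-up criteria}
Julin and La Manna \cite{JL} proved a continuation criterion for charged drops in terms of the geometry, $\|\nabla u\|_{L^\infty}$ and $\|u_n\|_{H^2}$. Related criteria are given in \cite{HLY} for the Euler equations and in \cite{HY25,LY} for \eqref{MHD}. The criterion in \cite{LY} contains $\|\nabla^2h\|_{L^2}$, which is attributed there to the Lorentz force. That paper also constructs self-intersecting solutions, a separate matter which we do not treat.

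\step{Main contributions.}
\begin{enumerate}[label={\rm(\roman*)}]
\item We reprove \cite[Theorem 1.1]{LY} without using any lemma of \cite{LY,HY25,HLY,JL}. The proof in \cite{LY} differentiates $\|D_t^2u\|_{L^2}^2+\|D_t^2h\|_{L^2}^2$. This requires the interior equation for $D_t^2p$, an auxiliary Dirichlet problem for $\nabla\cdot D_t^2u$, and many magnetic commutators. None of these occurs here. Its two successive time-integrated pressure estimates become one short computation, and its additional energy argument for short times becomes an interpolation.
\item We remove $\|\nabla^2h\|_{L^2}$ from the a priori assumptions and from the blow-up criterion.
\item We justify the energy identity for solutions that have only $H^3$ regularity.
\end{enumerate}

\subsection{Main results}
Let $\bn=(I-n\otimes n)\nabla$ be the tangential gradient, with components $\bp_i$. Put $\LB=\bn\cdot\bn$ and $B=\bn n$, so that $\kappa=\operatorname{tr}B$. We abbreviate
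\[
\|\cdot\|_s=\|\cdot\|_{H^s(\Omega_t)},\qquad|\cdot|_s=\|\cdot\|_{H^s(\Sigma_t)}.
\]
The energy of \cite{LY} is
\[
\EE(t)=1+\|u\|_3^2+\|h\|_3^2+\|D_tu\|_{3/2}^2+\|D_th\|_{3/2}^2+\|D_t^2u\|_0^2+\|D_t^2h\|_0^2+|\bn(D_tu\cdot n)|_0^2.
\]
Fix a smooth bounded reference domain $\Omega$ with boundary $\Gamma$ and outer normal $\nu$. Let $\cR$ be the largest radius for which $\Omega$ satisfies the interior and exterior ball conditions. All constants may depend on $\Omega$. We write $\Sigma_t=\{x+\eta(x,t)\nu(x):x\in\Gamma\}$ with $|\eta|<\cR$, and consider solutions with
\begin{equation}\label{class}
u,h\in C([0,T);H^3(\Omega_t)),\qquad\Sigma_t\in C([0,T);H^4).
\end{equation}
The control quantities are
\[
\cP_T=\cR-\sup_{t<T}\|\eta\|_{L^\infty(\Gamma)},\qquad
\cQ_T=\sup_{t<T}\big(\|\nabla u\|_{L^\infty}+\|\nabla h\|_{L^\infty}+\|\eta\|_{H^{5/2}(\Gamma)}+|u_n|_2\big).
\]

\begin{theorem}[The a priori estimates]\label{thm1}
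Let $(u,h,\Omega_t)$ solve \eqref{MHD} on $[0,T)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Suppose that $\cP_T>0$ and
\begin{equation}\label{ass}
\cP_T^{-1}+\cQ_T<C_\dagger.
\end{equation}
Then, with $C$ depending only on $C_\dagger$,
\[
\sup_{t<T}\big(\EE(t)+\|D_tp\|_1^2+|B|_2^2\big)\le Ce^{CT}\EE(0).
\]
\item Suppose that at $t=0$
\[
\|u_0\|_3+\|h_0\|_3+|\kappa|_2\le A_0,\qquad(\cR-\|\eta\|_{L^\infty(\Gamma)})^{-1}+\|\eta\|_{H^{5/2}(\Gamma)}\le K_0.
\]
There are $C_0,T_0>0$, depending only on $A_0$ and $K_0$, such that $\EE(0)\le C_0$ and
\[
\cP_{T_1}^{-1}+\cQ_{T_1}+\sup_{t<T_1}\|\nabla^2h\|_0<C_0,\qquad T_1=\min\{T,T_0\}.
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{LY}, where $\cQ_T$ also includes $\|\nabla^2h\|_0$ and the last two norms in (a) are not squared. The dependence on the initial geometry, measured here by $K_0$, is implicit in that statement. It cannot be avoided, because $C_0$ bounds the same quantities.

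\begin{theorem}[Finite-time blow-up]\label{thm2}
Let $(u,h,\Omega_t)$ solve \eqref{MHD} on $[0,T)$ with $T<\infty$, and let $0<\varepsilon<\frac12$. If $\|u\|_3+\|h\|_3+|B|_2$ is unbounded as $t\nearrow T$, then one of the following occurs.
\begin{enumerate}[label={\rm(\arabic*)}]
\item There is no reference surface over which $\Sigma_t$, for all $t$ near $T$, is a graph with $(\cR-\|\eta\|_{L^\infty})^{-1}+\|\eta\|_{H^{2+\varepsilon}}$ bounded.
\item $\limsup_{t\nearrow T}|\kappa|_{1/2}=\infty$.
\item $\limsup_{t\nearrow T}|u_n|_2=\infty$.
\item $\limsup_{t\nearrow T}(\|\nabla u\|_{L^\infty}+\|\nabla h\|_{L^\infty})=\infty$.
\end{enumerate}
\end{theorem}

Alternative (1) is the form in which self-intersection and loss of $H^{2+\varepsilon}$ regularity enter the proof of \cite[Theorem 1.2]{LY}. As in that proof, breakdown means loss of the top-order bounds. Continuing a bounded solution past $T$ requires a local existence theorem, which we do not discuss.

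\subsection{Strategy of the proof}
Let $D^\pm=D_t\pm h\cdot\nabla$, and let $\cN$ be the Dirichlet-to-Neumann operator. The functions $f=D^+\kappa$ and $g=\partial_np$ satisfy
\[
D^-f=\LB g+R,\qquad D^+g=\cN f+S,
\]
with lower-order terms $R$ and $S$. Both $D^+$ and $D^-$ are tangent to the moving boundary, so we may differentiate $\int f\cN f$ along $D^-$ and $\int|\bn g|^2$ along $D^+$. The leading terms then cancel. Adding the vorticities gives an energy $\eE\simeq\EE$ with $(\log\eE)'\le C\Lambda$, where $\Lambda=1+|\kappa|_{3/2}$. A bounded functional $F$ satisfies $F'\le C-c\Lambda^2$. Hence $(\log\eE+F)'\le C$, which is Theorem \ref{thm1}(a).

The ingredients have the following origins. The variables $u\pm h$ are due to Els\"asser \cite{El}. Ifrim, Pineau, Tataru and Taylor \cite{IPTT} used $D^\pm$ to write a second-order equation for the Taylor coefficient in the problem without surface tension. The use of the curvature equation, an energy built from $\LB$, $\cN$ and the vorticity, and the recovery of the velocity from scalar elliptic problems follow Shatah and Zeng \cite{SZ08}; see \cite{LX} for MHD. The idea of gaining time integrability of the pressure from $|u_n|_2$ and Reilly's identity comes from \cite{JL}, and $F$ is a variant of a functional used in \cite{LY}. What we add is the system for $(f,g)$ with error bounds that treat $u$ and $h$ alike, and the resulting short argument.

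\step{Structure of the paper.}
Section \ref{sec2} proves the energy inequality. Section \ref{sec3} treats $F$, compares the energies, and proves the theorems. We first compute as if the solution were smooth; no constant depends on this. Section \ref{sec:rough} justifies the computations in the class \eqref{class}.

\section{Time evolution of the auxiliary energy functional}\label{sec2}

\subsection{Uniform estimates on the fluid domain}
In this subsection $t$ is fixed, we assume only
\begin{equation}\label{geo}
\|\eta\|_{L^\infty(\Gamma)}\le\cR-K^{-1},\qquad\|\eta\|_{H^{5/2}(\Gamma)}\le K,
\end{equation}
and constants depend on $K$.

We use a regularizing change of variables in the manner of \cite{La}. Choose a smooth $\chi$ on $[-\cR,0]$ that vanishes near $-\cR$, with $\chi(0)=1$ and $0\le\chi'\le(\cR-\frac1{2K})^{-1}$. For $x\in\Gamma$ and $-\cR<r\le0$ set
\[
\Psi(x+r\nu)=x+\big(r+\chi(r)\widetilde\eta(x,r)\big)\nu,\qquad\widetilde\eta(\cdot,r)=e^{\delta r\sqrt{-\Delta_\Gamma}}\eta,
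\]
and let $\Psi$ be the identity on the rest of $\Omega$. We have $|\widetilde\eta|\le\|\eta\|_{L^\infty}$ and $|\partial_r\widetilde\eta|\le C\delta K$. So $\partial_r(r+\chi\widetilde\eta)\ge c>0$ once $\delta=\delta(K)$ is small. The Poisson semigroup gains half a derivative. Therefore $\Psi:\overline\Omega\to\overline{\Omega_t}$ is a diffeomorphism, bounded in $H^3$, with Jacobian bounded below.

Composition with $\Psi$ identifies $H^s(\Omega_t)$ for $0\le s\le3$, and $H^s(\Sigma_t)$ for $0\le s\le\frac52$, with the spaces on $\Omega$ and $\Gamma$. In this range the Sobolev, trace, Poincar\'e, Gagliardo--Nirenberg and interpolation inequalities thus have uniform constants. So do the following standard product estimates, in which $d=3$ on $\Omega_t$ and $d=2$ on $\Sigma_t$:
\begin{align}
\|vw\|_{H^s}&\ls\|v\|_{H^{s_1}}\|w\|_{H^{s_2}},\label{P1}\\
\|vw\|_{H^s}&\ls\|v\|_{L^\infty}\|w\|_{H^s}+\|v\|_{H^s}\|w\|_{L^\infty},&&s\ge0,\label{P2}\\
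\|vw\|_{H^s}&\ls\|v\|_{L^\infty}\|w\|_{H^s}+\|v\|_{H^{(d+1)/2}}\|w\|_{H^{s-1/2}},&&\tfrac12\le s<\tfrac{d+1}2.\label{P3}
\end{align}
In \eqref{P1} we need $0\le s\le\min\{s_1,s_2\}$ and $s\le s_1+s_2-\frac d2$, with at least one of the two upper bounds strict. All three follow from Bony's decomposition \cite[Chapter 2]{BCD}. In \eqref{P3} the last term bounds the paraproduct $T_wv$, by Bernstein's inequality.

Since $n\circ\Psi$ is a smooth function of $(x,\eta,\nabla\eta)$,
\begin{equation}\label{low}
|n|_{3/2}+|B|_{1/2}+\|B\|_{L^4(\Sigma_t)}\ls1.
\end{equation}

\begin{lemma}\label{lem:ell}
Under \eqref{geo},
\begin{align}
\|v\|_1&\ls\|\Delta v\|_{L^{6/5}}+|v|_{1/2},\label{E1}\\
\|v\|_s&\ls\|\Delta v\|_{s-2}+|v|_{s-1/2},&&s=2,\tfrac52,3,\label{ED}\\
\|v\|_s&\ls\|\Delta v\|_{s-2}+|\partial_nv|_{s-3/2}+\|v\|_0,&&s=\tfrac52,3,\label{EN}\\
|v|_s&\ls|\LB v|_{s-2}+|v|_0,&&s=2,\tfrac52.\label{ES}
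\end{align}
\end{lemma}

\begin{proof}
The first bound is the energy estimate for the Dirichlet problem. For the others, pull back by $\Psi$. In local coordinates $\Delta$ and $\LB$ become $a^{ij}\partial_i\partial_j+b^j\partial_j$. Here $a$ is uniformly elliptic and bounded in $H^{(d+1)/2}\subset C^{1/2}$, and $b$ is bounded in $H^{(d-1)/2}$. The operator $\partial_n$ becomes a multiple $\beta\cdot\nabla$ of the conormal derivative, with $\beta$ bounded in $H^{3/2}(\Gamma)$.

Cut $v$ off to a patch of diameter $\rho$, call the result $v'$, and apply the constant-coefficient estimate \cite[Chapter 2]{LM} with $a,\beta$ frozen at a point of the patch. These coefficients oscillate there by $O(\rho^{1/2})$. By \eqref{P2} and \eqref{P3}, the freezing error is at most $C\rho^{1/2}\|v'\|_{H^s}+C_\rho\|v\|_{H^{s-1/4}}$. By \eqref{P1}, the first-order terms and the commutators with the cutoff are at most $C_\rho\|v\|_{H^{s-1/4}}$. Fix $\rho$ small, sum over the patches, and interpolate. This leaves the $L^2$ norm of $v$ on the right, which \eqref{E1} removes in the Dirichlet case.
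\end{proof}

Let $\tn$ be the harmonic extension of $n$, so that $\|\tn\|_2\ls1$. We write $X*Y$ for a sum of products of components of $X$ and $Y$ with coefficients polynomial in $\tn$. By \eqref{P1}, such coefficients do not affect estimates in $\|\cdot\|_s$ for $s\le2$, or in $|\cdot|_s$ for $s\le\frac32$. Put
\[
\Lambda=1+|\kappa|_{3/2}.
\]

\begin{lemma}\label{lem:curv}
Under \eqref{geo}, $|n|_{5/2}+\|\tn\|_3+\big||B|^2\big|_{1/2}\ls\Lambda$ and $|B|_2\ls1+|\kappa|_2$.
\end{lemma}

\begin{proof}
The Codazzi equations give
\begin{equation}\label{cod}
\LB n=\bn\kappa-|B|^2n.
\end{equation}
By \eqref{P1}, \eqref{low} and interpolation, $\big||B|^2\big|_{1/2}\ls|B|_{3/4}^2\ls|B|_{3/2}^{1/2}$. Thus \eqref{ES} gives $|n|_{5/2}\ls\Lambda+|n|_{5/2}^{1/2}$. Together with \eqref{ED}, this proves the first claim.

Since $[\bp_i,\bp_j]=B*\bn$, differentiating \eqref{cod} gives $\LB B=\bn^2\kappa+B*\bn B+B*B*B$. The last two terms are bounded in $L^2$ by $\|B\|_{L^4}\|\bn B\|_{L^4}+\|B\|_{L^4}^2\|B\|_{L^\infty}\ls|B|_{3/2}\ls\Lambda$. Now apply \eqref{ES}.
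\end{proof}

\subsection{Els\"asser variables}
From now on we assume \eqref{ass}, and constants depend on $C_\dagger$. Set
\[
z^\pm=u\pm h,\qquad\omega^\pm=\nabla\times z^\pm,\qquad D^\pm=\partial_t+z^\pm\cdot\nabla.
\]
The letter $z$ stands for either of $z^\pm$. Equations \eqref{MHD} give
\begin{equation}\label{Els}
D^\mp z^\pm=-\nabla p,\qquad\Delta p=-\partial_iz^+_j\,\partial_jz^-_i,\qquad\nabla\cdot z^\pm=0,\qquad z^\pm\cdot n=u_n.
\end{equation}
So both $D^\pm$ are tangent to the moving boundary and preserve volume. For $(D,z)=(D^\pm,z^\pm)$, with either sign, we have the transport formulas
\begin{equation}\label{Rey}
\frac d{dt}\int_{\Omega_t}v=\int_{\Omega_t}Dv,\qquad\frac d{dt}\int_{\Sigma_t}v=\int_{\Sigma_t}(Dv+v\,\bn\cdot z),
\end{equation}
and the kinematic identities
\begin{equation}\label{com}
[D,\partial_i]v=-\partial_iz\cdot\nabla v,\qquad Dn_i=-n\cdot\bp_iz,\qquad[D,\bp_i]v=-\bp_iz\cdot\bn v-n_i\,Dn\cdot\bn v.
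\end{equation}
The last two follow by differentiating $n\cdot\tau=0$, $n\cdot\bn v=0$ and $\tau\cdot\bn v=\partial_\tau v$, where $\tau$ is a tangent vector carried by the flow. Applied to $\kappa=\bn\cdot n$, they give
\begin{equation}\label{Dk}
D\kappa=\bn\cdot Dn-B:\bn z=Lz,
\end{equation}
where, for any vector field $w$,
\begin{equation}\label{L}
Lw:=-n\cdot\LB w-2B:\bn w=-\LB(w\cdot n)-|B|^2\,w\cdot n+w\cdot\bn\kappa.
\end{equation}
The second form follows from \eqref{cod}.

Our boundary unknowns and the top-order norm are
\[
f=D^+\kappa,\qquad g=\partial_np,\qquad M=1+\|z^+\|_3+\|z^-\|_3+|\kappa|_2.
\]
Let $\phi$ be the harmonic extension of $f$, so that $\cN f=\partial_n\phi$.

\begin{lemma}\label{lem:basic}
Under \eqref{ass},
\begin{gather}
\|z\|_{W^{1,\infty}}\ls1,\qquad\|\nabla^2z\|_{L^4}+\|\Delta p\|_1\ls M^{1/2},\qquad\Lambda\ls M^{2/3},\label{b1}\\
\|p\|_1+\|\Delta p\|_{L^\infty}\ls1,\qquad\|p\|_2\ls\Lambda,\qquad\|p\|_{5/2}+|g|_1\ls M,\label{b2}\\
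|D^\pm\kappa|_0\ls\Lambda^{1/2},\qquad|f+\LB u_n|_{1/2}\ls\Lambda,\qquad|f|_{1/2}\ls M.\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
The mean of $z$ is bounded because $\int_{\Omega_t}z=\int_{\Sigma_t}x\,u_n$. Since $\nabla z$ is bounded, so is $z$. The rest of \eqref{b1} follows from $\|\nabla^2z\|_{L^4}^2\ls\|\nabla z\|_{L^\infty}\|z\|_3$, from \eqref{Els}, and from interpolation with $|\kappa|_{1/2}\ls1$. As $p=\kappa$ on $\Sigma_t$, the estimates \eqref{E1} and \eqref{ED} give \eqref{b2}.

By \eqref{Dk} and \eqref{L},
\[
D^\pm\kappa+\LB u_n=-|B|^2u_n+z^\pm\cdot\bn\kappa.
\]
The right side is $O(1+|\kappa|_1)=O(\Lambda^{1/2})$ in $L^2$, and $|u_n|_2\ls1$. It is $O(\Lambda)$ in $H^{1/2}$ by Lemma \ref{lem:curv}, since $u_n\in H^2$ and $z\in W^{1,\infty}$ are multipliers on that space. Finally, $|u_n|_{5/2}\ls|u|_{5/2}+|n|_{5/2}\ls M$ by \eqref{P2}.
\end{proof}

\subsection{The energy inequality}
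Define
\[
\eE(t)=1+\|\nabla\phi\|_0^2+|\bn g|_0^2+\|\omega^+\|_2^2+\|\omega^-\|_2^2.
\]

\begin{proposition}\label{prop:dE}
Under \eqref{ass}, $|\eE'(t)|\ls\Lambda M^2$.
\end{proposition}

\begin{proof}
The first two steps show that
\begin{equation}\label{sys}
D^-f=\LB g+R,\qquad D^+g=\cN f+S,\qquad|R|_{1/2}+|S|_1\ls\Lambda M.
\end{equation}

\step{Step 1. The equation for $f$.}
Apply $D^-$ to $f=Lz^+$ and use $D^-z^+=-\nabla p$. The second form of $L$ in \eqref{L} gives the first equation in \eqref{sys}, with
\[
R=|B|^2g-|\bn\kappa|^2+[D^-,L]z^+.
\]
The first form of $L$ and \eqref{com} give $[D^-,L]z^+=\bn z*\bn^2z+B*\bn z*\bn z$. Since $\bn\kappa=\bn p$, the function $R$ is the trace of
\[
\nabla p*\nabla p+\nabla\tn*\nabla\tn*\nabla p+\nabla z*\nabla^2z+\nabla\tn*\nabla z*\nabla z.
\]
We bound each term in $H^1(\Omega_t)$, using \eqref{P1}, \eqref{P2}, Lemmas \ref{lem:curv} and \ref{lem:basic}, and interpolation:
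\begin{align*}
\|\nabla p*\nabla p\|_1&\ls\|\nabla p\|_{5/4}^2\ls\|p\|_2\|p\|_{5/2}\ls\Lambda M,\\
\|\nabla\tn*\nabla\tn*\nabla p\|_1&\ls\|\nabla\tn\|_{4/3}^2\|\nabla p\|_{4/3}\ls\Lambda^{2/3}M,\\
\|\nabla z*\nabla^2z\|_1&\ls\|z\|_3+\|\nabla^2z\|_{L^4}^2\ls M,\\
\|\nabla\tn*\nabla z*\nabla z\|_1&\ls\|\nabla\tn\|_1\|\nabla z*\nabla z\|_2\ls M.
\end{align*}
Hence $|R|_{1/2}\ls\Lambda M$.

\step{Step 2. The equation for $g$.}
Let $q=D^+p$. Then $q=f=\phi$ on $\Sigma_t$, and \eqref{com} gives the second equation in \eqref{sys}, with
\[
S=\partial_n(q-\phi)+\nabla z*\nabla p.
\]
By \eqref{P3} and the trace theorem,
\[
|\nabla z*\nabla p|_1\ls|\nabla p|_1+|\nabla z|_{3/2}|\nabla p|_{1/2}\ls\Lambda M.
\]
Next, $\Delta q=D^+\Delta p+2\nabla z^+:\nabla^2p+\Delta z^+\cdot\nabla p$. We compute $D^+\Delta p$ from \eqref{Els}, noting that $D^+z^-=-\nabla p$ and $D^+z^+=-\nabla p+2h\cdot\nabla z^+$. This yields
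\begin{equation}\label{Dq}
\Delta q=\nabla z*\nabla^2p+\nabla^2z*\nabla p+h*\nabla z*\nabla^2z+\nabla z*\nabla z*\nabla z.
\end{equation}
The last two terms are $O(M)$ in $H^1$, as in Step 1. By \eqref{P3} and \eqref{P1},
\[
\|\nabla z*\nabla^2p\|_{1/2}+\|\nabla^2z*\nabla p\|_{1/2}\ls\|p\|_{5/2}+\|z\|_3\|p\|_2\ls\Lambda M.
\]
So \eqref{ED} gives $|\partial_n(q-\phi)|_1\ls\|q-\phi\|_{5/2}\ls\Lambda M$, and \eqref{sys} is proved.

\step{Step 3. The boundary energy.}
Let $\langle\cdot,\cdot\rangle$ be the $L^2(\Sigma_t)$ pairing. We use \eqref{Rey} and \eqref{com} with $D^-$ for $\phi$ and with $D^+$ for $g$. Since $\nabla z$ is bounded and $\phi$ is harmonic,
\begin{equation}\label{forms}
\begin{aligned}
\frac12\frac d{dt}\|\nabla\phi\|_0^2&=\int_{\Omega_t}\nabla\phi\cdot\nabla D^-\phi+O(\|\nabla\phi\|_0^2)=\langle\cN f,D^-f\rangle+O(|f|_{1/2}^2),\\
\frac12\frac d{dt}|\bn g|_0^2&=\int_{\Sigma_t}\bn g\cdot\bn D^+g+O(|\bn g|_0^2)=-\langle\LB g,D^+g\rangle+O(|g|_1^2).
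\end{aligned}
\end{equation}
Insert \eqref{sys} and add. The two terms $\pm\langle\cN f,\LB g\rangle$ cancel. By Green's formula and Lemma \ref{lem:basic}, what remains is at most
\[
C\big(|f|_{1/2}|R|_{1/2}+|g|_1|S|_1+M^2\big)\ls\Lambda M^2.
\]

\step{Step 4. The vorticities.}
The curl of the first equation in \eqref{Els} is $D^\mp\omega^\pm=\nabla z*\nabla z$. For $k\le2$, therefore, $D^\mp\nabla^k\omega^\pm$ is a sum of terms $\nabla^iz*\nabla^jz$ with $i,j\ge1$ and $i+j=k+2$. Each is $O(M)$ in $L^2$ by \eqref{b1}. Thus \eqref{Rey} gives $\big|\frac d{dt}\|\omega^\pm\|_2^2\big|\ls M^2$.
\end{proof}

\section{The a priori estimates and blow-up}\label{sec3}

\subsection{Estimates for the pressure}
Set
\[
m=-D^+n,\qquad F(t)=\int_{\Sigma_t}\bn\kappa\cdot m.
\]

\begin{proposition}\label{prop:F}
Under \eqref{ass}, $|F|\ls1$ and $F'\le C-c\Lambda^2$ with $c>0$.
\end{proposition}

\begin{proof}
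The field $m$ is tangential, and $m_i=n\cdot\bp_iz^+=\bp_iu_n-(Bz^+)_i$. The first expression shows that $m$ is bounded, and the second that $|m|_{1/2}\ls1$. Hence $|F|\ls|\kappa|_{1/2}|m|_{1/2}\ls1$. Also $|\bn\cdot m|_0\ls\Lambda^{1/2}$, by \eqref{Dk} and \eqref{b3}.

From \eqref{Els} and \eqref{com} we get, pointwise,
\[
D^-m=-n_j\bn\partial_jp+O(1)=-\bn g+B\bn p+O(1).
\]
Differentiate $F$ along $D^-$ and integrate by parts in the term containing $\bn D^-\kappa$:
\[
F'=-\langle D^-\kappa,\bn\cdot m\rangle-\int_{\Sigma_t}\bn p\cdot\bn g+\int_{\Sigma_t}B\bn p\cdot\bn p+O(|\kappa|_1).
\]
The first and last terms are $O(\Lambda)$ by \eqref{b3}. For the second we use Reilly's identity \cite{Re},
\[
\int_{\Omega_t}\big(|\nabla^2p|^2-(\Delta p)^2\big)=\int_{\Sigma_t}\big(2\bn p\cdot\bn g-\kappa g^2-B\bn p\cdot\bn p\big),
\]
which is the divergence theorem for $\nabla p\cdot\nabla\nabla p-\Delta p\,\nabla p$. By \eqref{low} and \eqref{b2},
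\[
\int_{\Sigma_t}|B||\nabla p|^2\ls\|\nabla p\|_{L^{8/3}(\Sigma_t)}^2\ls\|p\|_{7/4}^2\ls\|p\|_1^{1/2}\|p\|_2^{3/2}\ls\Lambda^{3/2}.
\]
Thus $F'\le-\frac12\|\nabla^2p\|_0^2+C\Lambda^{3/2}$. The trace theorem gives $\Lambda\ls1+\|\nabla^2p\|_0$, and the claim follows from Young's inequality.
\end{proof}

\subsection{Reverse energy inequalities}

\begin{proposition}\label{prop:coer}
Under \eqref{ass}, $\eE\ls M^2\ls\eE$.
\end{proposition}

\begin{proof}
The first inequality is contained in Lemma \ref{lem:basic}. For the second, put $G=\eE^{1/2}+M^{2/3}$, so that $\Lambda+M^{1/2}\ls G$. It suffices to show that $M\ls G$.

The Neumann estimate \eqref{EN} controls the curvature:
\[
|\kappa|_2\ls\|p\|_{5/2}\ls\|\Delta p\|_1+|\bn g|_0+\|p\|_2\ls G.
\]
Next, $|f|_{1/2}\ls\|\nabla\phi\|_0+|f|_0\ls G$. Hence $|u_n|_{5/2}\ls G$, by \eqref{b3} and \eqref{ES}.

Let $(z,\omega)=(z^\pm,\omega^\pm)$. Then $\Delta z=-\nabla\times\omega$, so $\|\Delta z\|_1\ls G$. Moreover,
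\[
\|\nabla z:\nabla\tn\|_1+\|z_j\nabla\tn_j\|_2\ls\|\tn\|_3+\|\nabla^2z\|_{L^4}\|\nabla\tn\|_{L^4}\ls G.
\]
The scalar $z\cdot\tn$ equals $u_n$ on $\Sigma_t$, and its Laplacian is $\Delta z\cdot\tn+2\nabla z:\nabla\tn$. So \eqref{ED} gives $\|z\cdot\tn\|_3\ls G$. The identity
\[
\tn\cdot\nabla z=\nabla(z\cdot\tn)-z_j\nabla\tn_j+\omega\times\tn
\]
and the trace theorem now give $|\partial_nz|_{3/2}\ls G$. Applying \eqref{EN} to each component of $z$, we obtain $\|z\|_3\ls G$.
\end{proof}

\begin{proposition}\label{prop:EE}
Under \eqref{ass}, $\EE+\|D_tp\|_1^2+|B|_2^2\ls M^2\ls\EE$.
\end{proposition}

\begin{proof}
By \eqref{P2}, $\|h\cdot\nabla z\|_2\ls\|h\|_3+\|z\|_3$. The momentum equation then gives $|\kappa|_2\ls\|p\|_{5/2}\ls\EE^{1/2}$, so $M^2\ls\EE$.

Conversely, \eqref{MHD} and \eqref{b2} give $\|D_tu\|_{3/2}+\|D_th\|_{3/2}\ls M$, and hence $|D_tu\cdot n|_1\ls M$. From \eqref{Dq},
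\[
\|\Delta q\|_{L^{6/5}}\ls\|p\|_2+\|\nabla^2z\|_{L^3}\|\nabla p\|_0+M\ls M.
\]
So $\|q\|_1\ls M$ by \eqref{E1} and \eqref{b3}. Therefore $D_tp=q-h\cdot\nabla p$ is $O(M)$ in $H^1$. The induction equation says that $D_t$ commutes with $h\cdot\nabla$. Thus
\[
D_t^2u=-\nabla D_tp+\nabla u*\nabla p+h\cdot\nabla D_th,\qquad D_t^2h=h\cdot\nabla D_tu,
\]
and both are $O(M)$ in $L^2$. Lemma \ref{lem:curv} bounds $|B|_2$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
(a) Propositions \ref{prop:dE}, \ref{prop:F} and \ref{prop:coer} give
\[
\frac d{dt}(\log\eE+F)\le C\Lambda+C-c\Lambda^2\le C.
\]
Since $F$ is bounded, $\eE(t)\le Ce^{Ct}\eE(0)$. Propositions \ref{prop:coer} and \ref{prop:EE} turn this into the stated estimate.

(b) Constants now depend on $A_0$ and $K_0$. Build $\Psi$ with $K=2K_0$, and put
\[
Y(t)=\|\eta\|_{H^3(\Gamma)}+\sum_\pm\|z^\pm\circ\Psi\|_{H^{11/4}(\Omega)}.
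\]
Under \eqref{geo}, $n\cdot\nu$ is bounded below and $\nabla\eta$ is a smooth function of $(x,\eta,n\circ\Psi)$. So Lemma \ref{lem:curv} gives
\begin{equation}\label{eta}
\|\eta\|_{H^{7/2}(\Gamma)}\le C(K,\Lambda).
\end{equation}
In particular $Y(0)\le Y_0$ for some $Y_0=Y_0(A_0,K_0)$.

Let $[0,T_*)$ be the largest subinterval of $[0,\min\{T,1\})$ starting at $0$ on which \eqref{geo} holds and $Y\le Y_0+1$. On this interval, Sobolev embedding bounds $\|\nabla z\|_{L^\infty}$ and $\|\nabla^2h\|_0$, and $|u_n|_2\ls|u|_2|n|_2\ls1$. Hence the last inequality in (b) holds up to time $T_*$, for some $C_0=C_0(A_0,K_0)$. Proposition \ref{prop:EE} then gives $\EE(0)\ls1$, and part (a) gives $M\ls1$ on $[0,T_*)$.

It remains to bound $T_*$ from below. The functions $\partial_t\eta=u_n/(n\cdot\nu)$ and $\partial_t\Psi$ are bounded. Therefore
\[
\partial_t(z^\pm\circ\Psi)=-\nabla p\circ\Psi+(\partial_t\Psi-z^\mp\circ\Psi)\cdot(\nabla z^\pm)\circ\Psi
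\]
is bounded in $L^2$. So $\eta$ and $z^\pm\circ\Psi$ are Lipschitz in time with values in $L^2$. They are bounded in $H^{7/2}$ and $H^3$ respectively, by \eqref{eta} and $M\ls1$. By interpolation, $\|\eta\|_{L^\infty}$, $\|\eta\|_{H^{5/2}}$ and $Y$ differ from their initial values by at most $Ct^{1/12}$. For $t\le T_0=T_0(A_0,K_0)$, the inequalities defining $T_*$ thus hold with a fixed margin. By continuity, $T_*\ge\min\{T,T_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that none of (1)--(4) occurs, and take a reference surface as in (1). In local coordinates the height function solves a uniformly elliptic equation
\[
a^{ij}(x,\eta,\nabla\eta)\,\partial_i\partial_j\eta=\kappa+b(x,\eta,\nabla\eta),
\]
with $a$ and $b$ bounded in $H^{1+\varepsilon}$ and $\kappa$ bounded in $H^{1/2}$. The proof of \eqref{P3} also gives $\|vw\|_{H^{1/2}}\ls\|v\|_{L^\infty}\|w\|_{H^{1/2}}+\|v\|_{H^{1+\varepsilon}}\|w\|_{H^{1/2-\varepsilon}}$ on $\Gamma$. Freezing coefficients as in Lemma \ref{lem:ell} therefore bounds $\eta$ in $H^{5/2}$. So \eqref{ass} holds on some interval $[t_0,T)$. Theorem \ref{thm1}(a) bounds $\|u\|_3+\|h\|_3+|B|_2$ there, a contradiction.
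\end{proof}

\subsection{Solutions of finite regularity}\label{sec:rough}
We finally justify the computations under \eqref{class} alone. The estimates at a fixed time remain valid, because \eqref{ED} extends to weak solutions on approximating the coefficients and the data by smooth ones.

Pull back by the flow of $D^+$ or $D^-$, which lies in $C^1_tH^3$. By \eqref{Els} we have $z^\pm\in C_t^1H^{3/2}$, so $m\in C^1_tL^2$. Also $\kappa\in C^1_tH^{1/2}$, and $\omega^\pm\in C^1_tH^2$ along the flow of $D^\mp$. This justifies Proposition \ref{prop:F} and Step 4 of Proposition \ref{prop:dE}.

The operator $L:H^1\to H^{-1}$ is $C^1$ in time, so the first equation in \eqref{sys} holds in $H^{-1}(\Sigma_t)$. The Dirichlet problem for $p$ has coefficients in $C^1_tH^2$, source in $C^1_tL^2$ and boundary values in $C^1_tH^{1/2}$. Hence $p\in C^1_tH^1$. Differentiate the identity $\langle g,\psi\rangle=\int_{\Omega_t}(\nabla p\cdot\nabla\psi+\psi\Delta p)$ for test functions with $D^+\psi=0$. This gives \eqref{Dq}, and the second equation in \eqref{sys} in $H^{-1/2}(\Sigma_t)$.

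Only the cancellation in Step 3 needs a regularization. We adapt the classical mollification in time \cite[Chapter 3]{LM}. The flows of $D^+$ and $D^-$ commute, since these fields are $\partial_t\pm h_0\cdot\nabla$ in Lagrangian coordinates. For small $s\in\mathbb R^2$, let $U_s$ be composition with their joint flow. Put $v_\epsilon=\int\rho_\epsilon(s)U_sv\,ds$, with $\rho_\epsilon$ a standard mollifier. This operation commutes with $D^\pm$.

We work on a compact subinterval of $(0,T)$, and the $O$ and $o$ terms below may depend on the solution. If $v\in C_tH^\sigma$ with $|\sigma|\le1$, then $v_\epsilon\to v$ and $\epsilon D^\pm v_\epsilon\to0$ in $H^\sigma$. So \eqref{sys} gives
\[
|(\LB g)_\epsilon|_{1/2}+|(\cN f)_\epsilon|_1=o(1/\epsilon).
\]
The joint flow is Lipschitz in $s$ with values in $H^3$. The pulled-back operators $\cN:H^{1/2}\to H^{-1/2}$ and $\LB:H^1\to H^{-1}$ are therefore Lipschitz in $s$, and
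\[
|\cN f_\epsilon-(\cN f)_\epsilon|_{-1/2}+|(\LB g)_\epsilon-\LB g_\epsilon|_{-1}=O(\epsilon).
\]
The formulas \eqref{forms} apply to $f_\epsilon$ and $g_\epsilon$. The two terms that cancelled in Step 3 now add up to
\[
\big\langle\cN f_\epsilon-(\cN f)_\epsilon,(\LB g)_\epsilon\big\rangle+\big\langle(\LB g)_\epsilon-\LB g_\epsilon,(\cN f)_\epsilon\big\rangle=o(1).
\]
Integrate in time and let $\epsilon\to0$. We find that $\eE$ is locally Lipschitz and that Proposition \ref{prop:dE} holds for almost every $t$, with the same constant. This is all that the proof of Theorem \ref{thm1} uses.

\end{document}
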